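\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Os}{O^{*}}

\title{The Surplus Needed to Compute Fair and Efficient\\ Allocations of Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider allocations of indivisible chores to $n$ agents with additive disutilities that are envy-free up to one chore (EF1) and fractionally Pareto optimal (fPO). Akrami et al.\ compute such an allocation in polynomial time with $n-1$ surplus, that is, after adding at most $n-1$ copies of chores. Mahara proved that existence requires no copies, but his proof gives no efficient algorithm for general $n$.

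We give a polynomial-time algorithm that, for any $\alpha\ge1$, finds an $\alpha$-EF1 and fPO allocation with fewer than $\min\{n-1,n/\alpha\}$ copies. For exact EF1 this is at most $n-2$.

We then show that the bound for exact EF1 is asymptotically optimal: for every constant $\eps\in(0,1]$, finding an EF1 and fPO allocation with $(1-\eps)n$ surplus is PPAD-hard, even for integer disutilities of at most $n^2$. In particular, finding an EF1 and fPO allocation without copies is PPAD-hard. Whether this can be done in polynomial time had been open.
\end{abstract}

\section{Introduction}
In discrete chore division, a set $M=[m]$ of tasks has to be split into bundles $X_1,\dots,X_n$, one for each agent in $N=[n]$. Agent $i$ has a disutility $d_i(c)\ge0$ for chore $c$. Disutilities are additive, so $d_i(S)=\sum_{c\in S}d_i(c)$. One would like an allocation in which there is little envy and no waste, and one would like to find it quickly. This paper asks how many chores have to be duplicated to meet all three demands.

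\subsection{EF1 and fPO with Smaller Surplus}
\paragraph{Surplus.} An allocation with $k$ surplus assigns all chores of $M$ together with at most $k$ additional copies of them \cite{ACGMM}. The next two notions refer to the resulting multiset of chores.

\paragraph{Fractional Pareto optimality (fPO).} An allocation is fPO if no fractional reallocation of the same chores lowers the disutility of one agent without raising that of another.

\paragraph{Approximate envy-freeness up to one chore ($\alpha$-EF1).} Let $\alpha\ge1$. An allocation $X$ is $\alpha$-EF1 if, for all agents $i,j$ with $X_i\ne\emptyset$, some $c\in X_i$ satisfies $d_i(X_i\setminus c)\le\alpha\,d_i(X_j)$. The case $\alpha=1$ is EF1.

\medskip
Akrami, Chaudhury, Garg, Mehlhorn and Mehta \cite{ACGMM} showed that EF1 and fPO can be achieved in polynomial time with $n-1$ surplus, and asked whether fewer copies suffice. Mahara \cite{Mahara} answered the existence question: by a fixed-point argument, no copies are needed. Polynomial-time computation remained open; see \cite{Teh}. To our knowledge, $n-1$ is still the best surplus guaranteed by an efficient algorithm on general instances. Our first result strengthens that guarantee.

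\begin{theorem}\label{thm:alg}
Let $n\ge2$ and let $\alpha\ge1$ be rational. For additive disutilities, an $\alpha$-EF1 and fPO allocation with fewer than $\min\{n-1,\,n/\alpha\}$ copies can be computed in polynomial time.
\end{theorem}

Thus exact EF1 needs at most $n-2$ copies, $2$-EF1 needs fewer than $n/2$, and $n$-EF1 needs none. At the last extreme, Garg, Murhekar and Qin \cite{GMQ25} had obtained $(n-1)$-EF1 by rounding an exact earning-restricted equilibrium. We round an approximate one, computed by the algorithm of Murhekar \cite{Murhekar}.

\subsection{Hardness of EF1 and fPO with $(1-\eps)n$ Surplus}
For exact EF1, Theorem~\ref{thm:alg} saves only one copy over \cite{ACGMM}. Our main result says that saving a constant fraction is intractable.

\begin{theorem}\label{thm:hard}
For every constant $\eps\in(0,1]$, it is PPAD-hard to compute an EF1 and fPO allocation with $(1-\eps)n$ surplus. This holds even if all disutilities are additive with values $d_i(c)\in\{1,\dots,n^2\}$.
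\end{theorem}

Hence, unless $\mathrm{PPAD}\subseteq\mathrm{FP}$, the surplus that can be guaranteed in polynomial time is $(1-o(1))n$, although a solution with no surplus always exists. Under the same assumption, the case $\eps=1$ rules out even a pseudopolynomial algorithm for Mahara's EF1 and fPO theorem. The proof uses fractional Pareto optimality, and we make no hardness claim for ordinary Pareto optimality (PO).

The reduction has three steps. We first construct a hard fixed-point problem in which only a small fraction of the coordinates have to be correct. We then evaluate its map by a network of pairwise flows. Finally, we replace the nodes of the network by groups of agents. A group can leave its coordinate incorrect only if each of its members holds a special chore, and few of these chores are available without copying.

Two earlier ideas influenced the construction. Our ``monitor'' agents adapt the interpolating agents with which Tr\"obst and Vazirani \cite{TV} derive nearly equal budgets from envy-freeness in matching markets. Our first step is in the spirit of Gao, Roghani, Rubinstein and Saberi \cite{GRRS}, who show that Sperner's problem remains hard when only a few colors must meet. We need inverse-polynomial precision and give a separate construction.

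\subsection{Further Related Work}
For goods, EF1 and PO can be achieved in pseudopolynomial time \cite{BKV}. For chores, polynomial algorithms are known for bivalued disutilities \cite{EPS,GMQ22}, for constant $n$ \cite{Mahara}, and for constant $m-n$ \cite{Teh}. The last paper uses ``surplus'' in a different sense, and also proves NP-hardness when bundle sizes are prescribed. For divisible chores, competitive equilibria in Fisher markets can be approximated efficiently \cite{BCM}, while their exact computation is CLS-complete \cite{KMN,LMTYZ}.

\section{Preliminaries}
All input numbers are rational. The first three propositions below assume positive disutilities. Given prices $p_c>0$, chore $c$ is a \emph{minimum pain per buck} (MPB) chore of agent $i$ if it minimizes $d_i(c)/p_c$. A copy has the price of its original. We write $p_{-1}(S)$ for the price of $S$ without its most expensive chore, with $p_{-1}(\emptyset)=0$.

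\begin{proposition}[see {\cite[Proposition 1]{Teh}}]\label{prop:weights}
An allocation $X$ is fPO if and only if there are weights $w_i>0$ such that $w_id_i(c)\le w_jd_j(c)$ for all $i,j$ and all $c\in X_i$.
\end{proposition}
Given $X$, such weights can be found by linear programming. The following consequence is standard \cite{BKV,EPS}.

\begin{proposition}\label{prop:price}
If every agent holds only MPB chores and $p_{-1}(X_i)\le\alpha\,p(X_j)$ for all $i,j$, then $X$ is $\alpha$-EF1 and fPO.
\end{proposition}
\begin{proof}
Let $w_i=\max_c p_c/d_i(c)$. Then $w_id_i(c)\ge p_c$, with equality on $X_i$. So $X$ is fPO by Proposition~\ref{prop:weights}. For the most expensive $c\in X_i$ we have $w_id_i(X_i\setminus c)=p_{-1}(X_i)\le\alpha\,p(X_j)\le\alpha\,w_id_i(X_j)$.
\end{proof}

\paragraph{Earning-restricted markets.} In these markets \cite{GMQ25}, the amount that a chore pays out is capped. We use the payout $h_c=\min\{p_c,1\}$. Note that $p(S)\ge h(S)$, with equality whenever $h(S)<1$.

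\begin{proposition}[{\cite[Theorem 2]{Murhekar}}]\label{prop:er}
Let $m\ge n$ and $\delta\in(0,1)$. In time polynomial in the input size and $1/\delta$, one can compute prices $p$ and a fractional allocation $x$ of all chores such that $x_{ic}>0$ only on MPB pairs, and every earning $e_i=\sum_cx_{ic}h_c$ lies in $[1-\delta,1]$.
\end{proposition}
To obtain this form, apply the cited theorem with accuracy $\delta/2$ and all earning limits equal to $1+\delta/2$. Then divide prices and payments by $1+\delta/2$, and let $x_{ic}$ be $i$'s share of the payout of $c$.

\paragraph{Threshold games.} Fix $\beta=1/10$. A threshold game \cite{PP} is a directed graph on $[k]$. A \emph{solution} is a vector $\xi\in[0,1]^k$ such that, for all $i$,
\[
\sum_{j\to i}\xi_j>\tfrac12+\beta\ \Rightarrow\ \xi_i\le\beta,
\qquad
\sum_{j\to i}\xi_j<\tfrac12-\beta\ \Rightarrow\ \xi_i\ge1-\beta .
\]
\begin{proposition}[\cite{DFHM}]\label{prop:game}
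Finding a solution of a threshold game is PPAD-hard.
\end{proposition}

\section{$\alpha$-EF1 + fPO + Smaller Surplus}
A chore that has zero disutility for some agent can be set aside and given to that agent at the end. This changes nobody's own disutility, creates no envy, and preserves fPO. So assume that all disutilities are positive. For $m\le n$, a matching gives an EF1 and fPO allocation without copies in polynomial time \cite{GMQ25,Teh}. So assume $m>n$, and take $(x,p)$ from Proposition~\ref{prop:er} with $\delta=1/(2nm)$. We describe two roundings. Both use only pairs with $x_{ic}>0$, so all assigned chores are MPB.

\subsection{Exact EF1}
The first two phases are a variant of the rounding in \cite{ACGMM}, and the third removes a copy. Let $t=1-\delta$. By shifting the payments $x_{ic}h_c$ around cycles, as in \cite[Lemma 1]{ACGMM}, make the support of $x$ a forest without changing earnings or payouts. Write $O_i=\{c:x_{ic}=1\}$, and call a chore \emph{shared} if it has at least two neighbors in the forest.

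\paragraph{Phase 1.} While some agent $i$ with $h(O_i)\ge t$ has a part of a shared chore, pass that part to another neighbor of the chore. Each step deletes an edge.

\paragraph{Phase 2.} Root every tree at an agent. Give $O_i$ to $i$, and give each shared chore to one of its children. Call the bundles $Y_i$. While $h(Y_i)<t$ for some $i$, give $i$ a copy of a neighboring chore that she does not hold.

\begin{observation}\label{obs:t}
After Phase 2, $p_{-1}(Y_i)<t\le p(Y_i)$ for all $i$.
\end{observation}
\begin{proof}
Phase 1 keeps all earnings at least $t$ and preserves their sum. So Phase 2 can reach $h(Y_i)\ge t$, and every earning is at most $n-(n-1)t=t+1/(2m)$.

If $h(O_i)\ge t$, then $Y_i=O_i$. Removing its most expensive chore leaves payout at most $(1-1/m)(t+1/(2m))<t$. If $h(O_i)<t$, then $i$ receives at most one further original chore, namely her parent, and removing the last chore added to $Y_i$ leaves payout below $t$. In both cases the remaining payout is below $1$ and hence equals the remaining price.
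\end{proof}

\paragraph{Phase 3.} The pairs $(i,c)$ with $c\in Y_i$ form a forest on $n+m$ vertices, so there are at most $n-1$ copies. If there are exactly $n-1$, the forest is connected. Then every agent $i$ holds a chore $c_i$ that is also held by someone else. In this case, choose $j$ maximizing $t'=p(Y_j\setminus c_j)$ and delete $c_j$ from $Y_j$.

\begin{lemma}\label{lem:exact}
The final allocation is EF1 and fPO and has at most $n-2$ copies.
\end{lemma}
\begin{proof}
All chores remain assigned, and at most $n-2$ copies remain. If nothing was deleted, Observation~\ref{obs:t} still holds. Otherwise, that observation and the choice of $j$ give $p_{-1}(Y_i)\le\min\{t,t'\}\le p(Y_i)$ for all $i$. In both cases Proposition~\ref{prop:price} applies.
\end{proof}

\subsection{Approximate EF1}
\begin{lemma}\label{lem:approx}
If $n/(n-1)\le\alpha\le n$, then an $\alpha$-EF1 and fPO allocation with fewer than $n/\alpha$ copies can be computed in polynomial time.
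\end{lemma}
\begin{proof}
Start again from the $(x,p)$ of Proposition~\ref{prop:er}. Sort the chores so that $h_1\ge\dots\ge h_m>h_{m+1}:=0$. Put
\[
A_{ik}=\sum_{c\le k}x_{ic},\qquad
\ell_i=\sum_k(h_k-h_{k+1})\lfloor A_{ik}\rfloor\ \le\ \sum_k(h_k-h_{k+1})A_{ik}=e_i .
\]
Let $L=\max_i\ell_i\le1$, $\tau=L/\alpha$ and $I=\{i:\ell_i<\tau\}$. Then $|I|\le n-1$ and $\tau\le1-1/n\le1-\delta$.

We use the prefix rounding of \cite{ST,BCKM}. Consider the fractional allocations within the support of $x$ in which each agent $i$ receives between $\lfloor A_{ik}\rfloor$ and $\lceil A_{ik}\rceil$ of the first $k$ chores, for every $k$. The constraints form two laminar families, so this polytope is integral \cite{BCKM}. It contains $x$. By linear programming we find an integral point $X$ with
\begin{equation}\label{eq:avg}
\sum_{i\in I}h(X_i)\ge\sum_{i\in I}e_i\ge|I|(1-\delta).
\end{equation}
The identity $h(X_i)=\sum_k(h_k-h_{k+1})\,|X_i\cap[k]|$ gives three facts.
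\begin{enumerate}
\item[(a)] $\ell_i\le h(X_i)\le\ell_i+1$.
\item[(b)] $p_{-1}(X_i)\le\ell_i$. Indeed, once the first chore of a nonempty $X_i$ is deleted, each prefix count is at most $\max\{0,\lceil A_{ik}\rceil-1\}\le\lfloor A_{ik}\rfloor$, and the last count is strictly below $A_{im}$. So the remaining payout is at most $\ell_i$ and strictly below $e_i\le1$.
\item[(c)] If $h(X_i)<e_i$, then adding the first chore $c\notin X_i$ with $x_{ic}>0$ raises the payout to at least $e_i$. Indeed, every prefix count is then at least $A_{ik}$.
\end{enumerate}
Give each agent with $h(X_i)<\tau$ one copy as in (c), and call the result $Y$. Such an agent has $p_{-1}(Y_i)\le p(X_i)<\tau\le L$. With (b), we get $p_{-1}(Y_i)\le L=\alpha\tau\le\alpha\,p(Y_j)$ for all $i,j$. So $Y$ is $\alpha$-EF1 and fPO.

Let $b$ be the number of copies, and assume $b>0$. By (a), their recipients lie in $I$, and every other agent of $I$ has $h(X_i)<\tau+1$. So $\sum_{i\in I}h(X_i)<|I|(\tau+1)-b$. By \eqref{eq:avg},
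\[
b<|I|(\tau+\delta)\le(n-1)(1/\alpha+1/n^2)\le n/\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
If $\alpha<n/(n-1)$, then $n/\alpha>n-1$ and Lemma~\ref{lem:exact} suffices; its three phases take polynomial time. If $n/(n-1)\le\alpha\le n$, then $n/\alpha\le n-1$ and Lemma~\ref{lem:approx} suffices. If $\alpha>n$, apply Lemma~\ref{lem:approx} with factor $n$, which uses no copies.
\end{proof}

\section{Hardness with Large Surplus}
Fix a threshold game on $[k]$ and a rational constant $\eps_0\in(0,\eps/3]$. In this section, ``polynomial'' means polynomial in the size of the game, with a degree that may depend on $\eps_0$. We write $t^+=\max\{t,0\}$ and $\clip(t)=\max\{-1,\min\{1,t\}\}$.

\subsection{A Hard Problem with Few Correct Coordinates}
Let $\bar\xi$ denote the projection of $\xi\in\mathbb R^k$ onto $[0,1]^k$. Let $b_i(\xi)$ be the projection of $\frac12+(\frac12-\sum_{j\to i}\bar\xi_j)/\beta$ onto $[0,1]$. If $\|\xi-b(\xi)\|\le\beta$ in the Euclidean norm, then $\bar\xi$ solves the game.

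Construct a list $a_1,\dots,a_q\in\{\pm1\}^k$ of polynomial length such that a uniformly random member has $4$-wise independent uniform coordinates \cite{ABI}. By doubling the list, we may assume it is symmetric under negation. For $\omega\ne0$ and uniform $j$, the variable $Z=\langle a_j,\omega\rangle$ has $\mathbb EZ^2=\|\omega\|^2$ and $\mathbb EZ^4\le3\|\omega\|^4$. The Paley--Zygmund inequality and symmetry give
\begin{equation}\label{eq:pz}
\Pr\big[Z\le-\|\omega\|/2\big]\ge\tfrac12\cdot(\tfrac34)^2\cdot\tfrac13=\tfrac3{32}.
\end{equation}
For $U\in\mathbb R^q$ define
\begin{gather*}
U^*=\max_jU_j-1,\qquad \nu_j=(U_j-U^*)^+,\qquad \xi=4k\sum_j\nu_ja_j,\qquad \omega=\xi-b(\xi),\\
\pi_j(U)=\langle a_j,\omega\rangle-\nu_j,\qquad
E_j(U)=U_j+\pi_j(U)=\min\{U_j,U^*\}+\langle a_j,\omega\rangle .
\end{gather*}
Since $\nu_j\in[0,1]$, we have $|\pi_j(U)|\le6k^2q$. Call $U$ \emph{solving} if $\|\omega\|\le\beta$.

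\begin{observation}\label{obs:base}
If $U$ is not solving, then at least $3q/32$ coordinates of $E(U)$ are more than $\beta/4$ below its largest coordinate.
\end{observation}
\begin{proof}
Since $\|b(\xi)\|\le k$,
\[
\sum_j\nu_j\langle a_j,\omega\rangle=\frac{\langle\xi,\omega\rangle}{4k}=\frac{\|\omega\|^2+\langle b(\xi),\omega\rangle}{4k}\ge-\frac{\|\omega\|}4 .
\]
As $\sum_j\nu_j\ge1$, some $j$ with $\nu_j>0$ has $\langle a_j,\omega\rangle\ge-\|\omega\|/4$. For this $j$ we have $E_j(U)\ge U^*-\|\omega\|/4$. By \eqref{eq:pz}, at least $3q/32$ coordinates are at most $U^*-\|\omega\|/2$.
\end{proof}

Iterating this map raises the fraction $3/32$ to $1-\eps_0$. We need the result in the following form.

\begin{definition}
A \emph{circuit} of depth $D$ has gates in layers $0,\dots,D$, where layers $0$ and $D$ are both indexed by a set $S$. On input $x\in[-1,1]^S$, gate $v$ of layer $0$ has value $x_v$. A later gate $h$ has value $\mathrm{val}(h)=\sum_g\sigma_{gh}(\mathrm{val}(g))$, summed over the preceding layer. Layer $D$ is the output. The functions $\sigma_{gh}:\mathbb R\to\mathbb R$ are bounded, continuous and piecewise linear with rational data. Those leaving layer $0$ satisfy $\sigma_{gh}=\sigma_{gh}\circ\clip$.
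\end{definition}

\begin{lemma}\label{lem:circuit}
In polynomial time one can construct an inverse-polynomial $\gamma>0$ and a circuit $G:[-1,1]^S\to[-\frac14,\frac14]^S$ with the following properties. The depth is constant, and all $\sigma_{gh}$ have polynomial sup norms and Lipschitz constants. From any rational $x\in[-1,1]^S$ such that at least $\eps_0|S|$ coordinates of $G(x)-x$ are within $\gamma$ of the largest one, a solution of the game can be computed in polynomial time.
\end{lemma}
\begin{proof}
Choose a constant $H$ with $(29/32)^H<\eps_0$. Let $\Lambda=48Hk^2q$ and $\gamma=\beta/(12\Lambda)$. Let $S$ be the set of leaves of the complete $q$-ary tree of height $H$. Give leaf $v$ the value $-\Lambda x_v$. An internal vertex whose children have values $U$ gets the value $\max_jE_j(U)$, and the edge to its $j$th child gets the label $\pi_j(U)$. Let $\Lambda G^0_v(x)$ be the sum of the labels on the path from the root to $v$. Then $|G^0_v(x)|\le1/8$. By telescoping,
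\[
(\text{value of the root})-\Lambda\big(G^0_v(x)-x_v\big)=\sum_{\text{steps }(U,j)\text{ on the path to }v}\Big(\max_lE_l(U)-E_j(U)\Big).
\]
All terms on the right are nonnegative, and they all vanish for some leaf. So if coordinate $v$ of $G^0(x)-x$ is within $3\gamma$ of the largest one, every term on its path is at most $\beta/4$. If no internal vertex has a solving $U$, Observation~\ref{obs:base} shows that there are at most $(29/32)^H|S|<\eps_0|S|$ such leaves. Hence it suffices to construct a circuit $G$ within $\gamma$ of $G^0$ in every coordinate. Given $x$ as in the lemma, we then evaluate the tree exactly and find a solving $U$.

The computation of $G^0$ has a constant number of stages. Each consists of affine maps, univariate piecewise linear maps or maxima. All stages have polynomial Lipschitz constants, and all values have absolute value at most $B-1$ for a polynomial integer $B$. Only the maxima are not already circuit operations. For $U\in[-B,B]^q$ and an integer $J\ge1$, the expression
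\[
-B+\sum_{l=0}^{2BJ-1}\min\Big\{\frac1J,\ \sum_j\Big(U_j+B-\frac lJ\Big)^+\Big\}
\]
differs from $\max_jU_j$ by at most $1/J$ and has constant depth. Use it for every maximum. Errors grow by a polynomial factor that does not depend on $J$, so a polynomial $J$ gives total error at most $\gamma$. Finally, insert identity gates to make the circuit layered, and make each wire function constant outside the range of its argument.
\end{proof}

\subsection{From Circuits to Networks}
Whatever load one agent sheds, another agent receives. The next definition builds in this conservation law.

\begin{definition}
A \emph{network} has a node set $V$ and a set $S\subset V$ of \emph{heavy} nodes. Heavy nodes have a common integer mass $\mu_v=Q$, and all other nodes have mass $\mu_v=1$. Every $v\in S$ has its own \emph{reader} $v'\in V\setminus S$. The remaining nodes are \emph{inner}. For each ordered pair of nodes there is a bounded, continuous, piecewise linear \emph{flow} $f_{uv}:\mathbb R\to\mathbb R$, with $f_{vv}=0$. For $z\in\mathbb R^V$ let
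\[
F_v(z)=\frac1{\mu_v}\sum_u\big(f_{uv}(z_u-z_v)-f_{vu}(z_v-z_u)\big).
\]
We call $z$ \emph{$\rho$-balanced} if $|z_v-F_v(z)|\le\rho$ for every inner $v$, and
\[
z_v\ge F_v(z)-\rho\quad\text{and}\quad|z_{v'}-z_v|\le\rho\qquad\text{for every heavy }v.
\]
A heavy node $v$ is \emph{tight} if also $z_v\le F_v(z)+\rho$.
\end{definition}

Flows need not be monotone or nonnegative. There is no condition on the net flow into a reader. This is what allows the network to read $z_v$ without disturbing it.

\begin{lemma}\label{lem:network}
Given $G$ and $\gamma$ from Lemma~\ref{lem:circuit}, one can construct in polynomial time a network with heavy set $S$ and $Q\ge(|V|+3)/\eps_0$, an inner node $r$, and $\rho>0$, with the following properties. The numbers $Q$ and $1/\rho$, and the sup norms and Lipschitz constants of the flows, are polynomial. If $z$ is $\rho$-balanced and $x_v=\clip(z_v-z_r)$ for $v\in S$, then for every tight $v$, coordinate $v$ of $G(x)-x$ is within $\gamma$ of the largest one.
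\end{lemma}
\begin{proof}
Let $A$ be a sufficiently large polynomial integer. In this proof, $O(\cdot)$ hides polynomial factors that depend on the circuit but not on $A$. Put $A_j=A^{D+1-j}$, $Q=A_D=A$ and $\rho=1/A$. The inner nodes are $r$ and the gates of layers $0,\dots,D-1$. The heavy nodes are the gates of layer $D$. Let $\psi(t)=4A_0\clip(t/(4A_0))$. The nonzero flows are as follows.
\begin{itemize}
\item One fixed reader sends the constant flow $A_0^3$ to $r$. For every reader $v'$, let $f_{rv'}(t)=AA_0^3\min\{1,t^+\}$.
\item If $g$ is the gate of layer $0$ indexed by $v$, let $f_{v'g}=A_0\psi$ and $f_{rg}=-A_0\psi$.
\item For $g$ in layer $j-1$ and $h$ in layer $j$, let $f_{gh}(t)=A_j\,\sigma_{gh}(t/A_{j-1})$.
\end{itemize}
Let $z$ be $\rho$-balanced. We may assume that some node is tight. For heavy $v$ we have $F_v(z)=O(1)$. So $z_v\ge-O(1)$ for all heavy $v$, and $z_v=O(1)$ for tight $v$. Hence $z_*:=\min_{v\in S}z_{v'}=O(1)$.

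\paragraph{The node $r$.} Its condition reads
\[
z_r=A_0^3-AA_0^3\sum_{v\in S}\min\{1,(z_r-z_{v'})^+\}+O(A_0^2).
\]
This rules out $z_r\le z_*$. Thus $z_r\ge-O(1)$, so the sum is at most $2/A$. It follows that $z_*<z_r\le z_*+2/A$.

\paragraph{Layer $0$.} For the gate $g$ indexed by $v$, let $\Delta=\psi(z_{v'}-z_g)-\psi(z_r-z_g)$. Then $z_g=A_0\Delta+O(A_1)$, and $\Delta$ lies between $0$ and $z_{v'}-z_r$. If $|\Delta|<1$, then $|z_r-z_g|\le2A_0$, so neither value of $\psi$ is truncated and $\Delta=z_{v'}-z_r$. In every case, therefore, $\clip(\Delta)=\clip(z_{v'}-z_r)$. This gives $\clip(z_g/A_0)=x_v+O(1/A)$.

\paragraph{Later layers.} A gate $h$ in layer $j\in\{1,\dots,D-1\}$ satisfies
\[
z_h=A_j\sum_g\sigma_{gh}\Big(\frac{z_g-z_h}{A_{j-1}}\Big)+O(A_{j+1}).
\]
So $z_h/A_{j-1}=O(1/A)$, and induction on $j$ gives $z_h/A_j=\mathrm{val}(h)+O(1/A)$ on input $x$. In the same way, $F_v(z)=G_v(x)+O(1/A)$ for every heavy $v$ that is tight or has $z_v\le z_r+1$, since these nodes have $z_v=O(1)$.

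\paragraph{The heavy nodes.} The heavy node whose reader attains $z_*$ has $z_v\le z_r+1$, and hence $z_v\ge-1/4-O(1/A)$. So $z_r\ge-1/2$. Now let $v$ be any heavy node. If $z_v>z_r+1$, then $G_v(x)-x_v\le-3/4\le z_r$. Otherwise $x_v=z_v-z_r$, and so $G_v(x)-x_v\le z_r+O(1/A)$. A tight node has $z_v=G_v(x)+O(1/A)\le z_r+1$, and hence $G_v(x)-x_v=z_r+O(1/A)$. For large enough $A$, each of these errors is at most $\gamma/2$.
\end{proof}

\subsection{From Networks to Chores}
Take the network of Lemma~\ref{lem:network} and add a node $o$ of mass $1$ with no flows. No balance condition will be required at $o$. Let $\mu$ be the total mass. Let $P\ge10$ be a polynomial integer that bounds $\mu$, $1/\rho$, and the sup norms and Lipschitz constants of the flows. Then $|F_v|\le2P^2$ for all $v$. Set
\[
\kappa=P^{-3},\qquad R=P^5,\qquad \eta=1/T,\qquad K=T^3,\qquad \zeta=\eta^2/(\mu K),\qquad \Theta=\eta\mathbb Z\cap[-2R,2R],
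\]
where $T$ is a sufficiently large constant power of $P$. The notation $\Os(\cdot)$ hides factors polynomial in $P$ that do not depend on $T$. Thus each $\Os(\eta)$ term below is smaller than $1/P$.

\paragraph{Agents.} For each node $v$ there is a group $W_v$ of $\mu_vK$ \emph{workers}. For each $v\ne o$ and each $\theta\in\Theta$ there is a \emph{monitor} $(v,\theta)$. The number of monitors is $\Os(T)=\Os(\eta^2)K\le K$. So $n\le2\mu K$.

\paragraph{Chores.} Every chore $c$ has a \emph{size} $s(c)$, and every agent $i$ has an \emph{offset} $\theta_{ic}\in\Theta$ for it. Her disutility is
\[
d_i(c)=s(c)\,(1+\eta\,\theta_{ic}).
\]
All offsets not specified below equal $2R$. There are three kinds of chores.
\begin{itemize}
\item \emph{Base chores}, of size $\zeta$. Each worker of $W_v$ \emph{owns} base chores of total size $1$, or $1-\eta$ if $v$ is a reader. Let $B_v$ be the set of chores owned by workers of $W_v$. The offset of such a chore is $0$ for its owner, $\eta$ for the other workers of $W_v$, and $R$ for the workers of other groups. Monitor $(v,\theta)$ has offset $\theta$ on $B_v$ and offset $0$ on $B_o$.
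\item \emph{Links}, of size $\zeta$. For nodes $u,v$, possibly equal, let
\[
\varphi_{uv}(t)=2R+\frac{1+\kappa}2\,t+\frac{\kappa\mu}{\mu_u\mu_v}f_{uv}(t).
\]
On $[-2R,2R]$, this function is increasing and $1$-Lipschitz, with values in $[0,4R]$. Each ordered pair of distinct workers $(i,j)\in W_u\times W_v$ has $4RT$ links. Worker $i$ has offset $0$ on them. The offsets of $j$ are chosen so that exactly $\lfloor T\varphi_{uv}(\theta)\rfloor$ of them are at most $\theta$, for each $\theta\in\Theta\setminus\{2R\}$.
\item \emph{Tokens}, of size $\eta$. Each heavy node $v$ has $3K$ tokens. They have offset $0$ for all workers of $W_v\cup W_{v'}$.
\end{itemize}
The instance has polynomial size. Multiplying the disutilities by $T^2/\zeta$ turns them into positive integers of at most $2\mu K^2\le n^2$. Note that every chore has offset $0$ for some worker. Note also that the links of all pairs containing a given worker have total size at most $8R\eta$.

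\medskip
Fix an EF1 and fPO allocation $X$ with at most $n$ copies. A copy has the same kind, owner and offsets as its original. The copies of base chores and links have total size at most $n\zeta\le2\eta^2$, which the error terms below absorb. There are at most $5PK$ tokens, including copies.

Take weights $w$ from Proposition~\ref{prop:weights}, scaled so that $\min_iw_i=1$. Call $y_i=(w_i-1)/\eta$ the \emph{level} of agent $i$. We will show that the levels, suitably shifted, form a $\rho$-balanced vector.

\begin{observation}\label{obs:size}
Every agent has $s(X_i)=1+\Os(\eta)$. For all agents $i,j$,
\begin{equation}\label{eq:level}
c\in X_i\quad\Longrightarrow\quad y_i+\theta_{ic}\le y_j+\theta_{jc}+\Os(\eta).
\end{equation}
\end{observation}
\begin{proof}
The average size of a bundle is $1+\Os(\eta)$. By EF1, $(1-2R\eta)(s(X_i)-\eta)\le(1+2R\eta)s(X_j)$ for all $i,j$. This proves the first claim. In particular no bundle is empty, so $w_i\le(1+2R\eta)/(1-2R\eta)$ and $y_i=\Os(1)$. Expanding $(1+\eta y_i)(1+\eta\theta_{ic})\le(1+\eta y_j)(1+\eta\theta_{jc})$ gives \eqref{eq:level}.
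\end{proof}

It follows that the monitors together hold size $\Os(\eta^2)K$. For each node $v$, let $y_v$ be the level of some fixed worker of $W_v$.

\begin{observation}\label{obs:levels}
Every $i\in W_v$ has $y_i=y_v+\Os(\eta)$. Any two nodes satisfy $|y_u-y_v|\le R+\Os(\eta)$. No agent holds a chore on which her offset is $2R$.
\end{observation}
\begin{proof}
Let $i,j\in W_v$. By Observation~\ref{obs:size}, $i$ holds a chore that is not a link of a pair containing $i$ or $j$. Their offsets on this chore differ by at most $\eta$. So \eqref{eq:level} gives $y_i\le y_j+\Os(\eta)$, and the first claim follows by symmetry.

Let $v$ be a node of highest level. By \eqref{eq:level}, a worker of $W_v$ holds only chores on which her offset is at most $\Os(\eta)$. These are chores of $B_v$, links of her own pairs, and tokens. The last two kinds have average size $\Os(\eta)$ per worker, so some worker of $W_v$ holds a chore of $B_v$. Applying \eqref{eq:level} to this chore shows that every worker has level at least $y_v-R-\Os(\eta)$. This proves the second claim.

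The monitors cannot hold all of $B_o$, so some worker holds a chore of $B_o$, with a nonnegative offset. By \eqref{eq:level}, every monitor also has level at least $y_v-R-\Os(\eta)$. Each chore has offset $0$ for a worker of level at most $y_v+\Os(\eta)$. So \eqref{eq:level} gives the third claim.
\end{proof}

Let $\bar y=\sum_u\mu_uy_u/\mu$, let $\chi_v$ be $1$ for readers and $0$ for other nodes, and define
\[
L_v=\eta\big(4R+(1+\kappa)(\bar y-y_v)+\kappa F_v(y)\big),\qquad \lambda_v=1-\eta\chi_v+L_v .
\]

\begin{observation}\label{obs:links}
The links held by any worker of $W_v$ have total size $L_v+\Os(\eta^2)$.
\end{observation}
\begin{proof}
By Observation~\ref{obs:levels}, a link $c$ of the pair $(i,j)\in W_u\times W_v$ is held by $i$ or $j$. By \eqref{eq:level}, it goes to $j$ if $\theta_{jc}<y_u-y_v-\Os(\eta)$, and to $i$ if $\theta_{jc}>y_u-y_v+\Os(\eta)$. So $j$ receives $T\varphi_{uv}(y_u-y_v)+\Os(1)$ of the originals, and $i$ receives the rest. Summing over all pairs that contain a given worker of $W_v$, we get the size
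\[
\eta\sum_u\frac{\mu_u}{\mu}\big(\varphi_{uv}(y_u-y_v)+4R-\varphi_{vu}(y_v-y_u)\big)+\Os(\eta^2)=L_v+\Os(\eta^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:wall}
Any two nodes satisfy $|y_u-y_v|<R-1$. All base chores held by workers of $W_v$ belong to $B_v$. Excluding tokens, the average size of a bundle in $W_v$ is $\lambda_v+\Os(\eta^2)$.
\end{lemma}
\begin{proof}
Let $u$ and $v$ be nodes of lowest and highest level, and suppose that $y_v-y_u\ge R-1$. Let $\bar s_u$ and $\bar s_v$ be the average bundle sizes in their groups. By \eqref{eq:level}, no worker outside $W_u$ holds a chore of $B_u$, and no worker of $W_v$ holds a base chore outside $B_v$. Hence $\bar s_u\ge\lambda_u-\Os(\eta^2)$ and $\bar s_v\le\lambda_v+5P\eta+\Os(\eta^2)$. Since $\kappa|F_u-F_v|\le1$ and $\kappa R=P^2$,
\[
\bar s_u-\bar s_v\ge\eta\big((1+\kappa)(R-1)-2-5P\big)-\Os(\eta^2)\ge\eta\,(R+P^2-5P-4)-\Os(\eta^2).
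\]
Now let $i\in W_u$ and $j\in W_v$. A worker has negative offsets only on links, and has offset at most $R$ on every base chore. So EF1 gives
\[
s(X_i)-\eta-\Os(\eta^2)\le(1+\eta R)\,s(X_j)+\eta R\cdot s(\text{links and tokens in }X_j).
\]
Averaging over $i$ and $j$ yields $\bar s_u-\bar s_v\le\eta(R+1)+\Os(\eta^2)$. This is a contradiction, as $P\ge10$.

The second claim now follows from \eqref{eq:level}, by comparing the holder of a base chore with its owner. The third follows from the second, Observation~\ref{obs:links}, and the bound on the size held by monitors.
\end{proof}

The weights in Proposition~\ref{prop:weights} need not give the agents equal incomes. The monitors enforce this approximately.

\begin{lemma}\label{lem:monitor}
There is a number $t$ such that the following hold for all $v\ne o$ and $i\in W_v$, where $t_v=t-\eta y_v$.
\begin{enumerate}
\item[(a)] Some $c\in X_i$ satisfies $s(X_i\setminus c)\le t_v+\Os(\eta^2)$.
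\item[(b)] If $i$ holds no token, then $s(X_i)\ge t_v-\Os(\eta^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A monitor $a=(v,\theta)$ holds only chores of $B_v\cup B_o$. Some worker of $W_v$ holds a chore of $B_v$, and some worker of $W_o$ holds a chore of $B_o$. So \eqref{eq:level} gives
\[
y_a\ge y_v-\theta-\Os(\eta)\qquad\text{and}\qquad y_a\ge y_o-\Os(\eta).
\]
If $a$ holds a chore of $B_o$, then $y_a\le y_o+\Os(\eta)$, and hence $\theta\ge y_v-y_o-\Os(\eta)$. If she holds a chore of $B_v$, then $y_a+\theta\le y_v+\Os(\eta)$, and hence $\theta\le y_v-y_o+\Os(\eta)$. Therefore $v$ has two monitors $a_v$ and $b_v$, both with parameter $\theta=y_v-y_o+\Os(\eta)$, such that $a_v$ holds only chores of $B_v$ and $b_v$ holds only chores of $B_o$.

These chores have size $\zeta\le\eta^2$. So EF1 between $a_v$ and $b_v$, in both directions, gives
\[
s(X_{a_v})=s(X_{b_v})-\eta(y_v-y_o)+\Os(\eta^2).
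\]
EF1 among the monitors $b_v$ shows that their bundle sizes differ by at most $\zeta$. Let $t$ be one of these sizes plus $\eta y_o$. Then $s(X_{a_v})=t_v+\Os(\eta^2)$ for all $v\neq o$.

For (a), EF1 of $i$ towards $a_v$ gives a chore $c\in X_i$ with
\[
s(X_i\setminus c)-\Os(\eta^2)\le d_i(X_i\setminus c)\le d_i(X_{a_v})\le(1+\eta^2)\,s(X_{a_v}).
\]
For (b), $X_i$ consists of chores of $B_v$ and of links of total size $\Os(\eta)$. So EF1 of $a_v=(v,\theta)$ towards $i$ gives $(1+\eta\theta)(s(X_{a_v})-\zeta)\le(1+\eta\theta)s(X_i)+\Os(\eta^2)$.
\end{proof}

Define $z_v=y_v-\big((1-t)/\eta+4R+(1+\kappa)\bar y\big)/\kappa$. The shift is the same for all nodes, so $F_v(z)=F_v(y)$. Substituting, we obtain
\begin{equation}\label{eq:key}
\lambda_v-t_v=\eta\kappa\,\big(F_v(z)-z_v-P^3\chi_v\big).
\end{equation}

\begin{lemma}\label{lem:tight}
Every $v\ne o$ satisfies $z_v\ge F_v(z)-P^3\chi_v-\Os(\eta)$. If at least one worker of $W_v$ holds no token, then $z_v=F_v(z)-P^3\chi_v+\Os(\eta)$.
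\end{lemma}
\begin{proof}
The chore removed in Lemma~\ref{lem:monitor}(a) is a token or has size $\zeta$. So, excluding tokens, every bundle in $W_v$ has size at most $t_v+\Os(\eta^2)$. By Lemma~\ref{lem:wall}, $\lambda_v\le t_v+\Os(\eta^2)$. The first claim follows from \eqref{eq:key}.

Suppose that some worker of $W_v$ holds no token. Then some worker $i$ of \emph{maximum weight} in $W_v$ holds no token. This is clear if all weights in $W_v$ are equal. Otherwise no worker of maximum weight holds a token, by Proposition~\ref{prop:weights}, because all workers of $W_v$ have the same disutility for it.

Worker $i$ holds no base chore owned by another $j\in W_v$, because $w_i(1+\eta^2)>w_j$. So she holds only her own base chores and links, and $s(X_i)\le\lambda_v+\Os(\eta^2)$ by Observation~\ref{obs:links}. Lemma~\ref{lem:monitor}(b) gives $t_v\le\lambda_v+\Os(\eta^2)$. The second claim follows from \eqref{eq:key}.
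\end{proof}

\begin{lemma}\label{lem:balanced}
The vector $z$ is $\rho$-balanced in the network of Lemma~\ref{lem:network}. If a heavy node $v$ is not tight, then every worker of $W_v$ holds a token.
\end{lemma}
\begin{proof}
Workers of inner nodes hold no tokens, by Observation~\ref{obs:levels}. So Lemma~\ref{lem:tight} gives every claim except $|z_{v'}-z_v|\le\rho$. Recall that $|F_u|\le2P^2$ for all $u$, that $\rho\ge1/P$, and that $P^3>4P^2+2$.

Suppose $z_{v'}>z_v+\rho$. By \eqref{eq:level}, no worker of $W_{v'}$ holds a token. Lemma~\ref{lem:tight} gives
\[
z_{v'}\le2P^2-P^3+1<-2P^2-1\le z_v,
\]
a contradiction.

Suppose $z_{v'}<z_v-\rho$. Then no worker of $W_v$ holds a token, so $z_v\le2P^2+1$. The $K$ workers of $W_{v'}$ hold all $3K$ tokens of $v$. Their average bundle size is therefore at least $\lambda_{v'}+3\eta-\Os(\eta^2)$. By Lemma~\ref{lem:monitor}(a), it is at most $t_{v'}+\eta+\Os(\eta^2)$. With \eqref{eq:key}, this gives
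\[
z_{v'}\ge F_{v'}(z)+P^3-\Os(\eta)\ge P^3-2P^2-1>z_v,
\]
again a contradiction.
\end{proof}

It remains to count the copies.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given a threshold game, construct the circuit, the network and the chore instance above. This takes polynomial time. Let $X$ be an EF1 and fPO allocation with $(1-\eps)n$ surplus, and let $z$ be its $\rho$-balanced vector from Lemma~\ref{lem:balanced}.

\paragraph{Many nodes are tight.} Let $n_0=|S|QK$ be the number of workers of heavy nodes. Since $Q\ge(|V|+3)/\eps_0$, there are at most $\eps_0n_0$ other agents and at most $\eps_0n_0$ original tokens. Suppose that fewer than $\eps_0|S|$ nodes are tight. By Lemma~\ref{lem:balanced}, more than $(1-\eps_0)n_0$ workers hold a token. The number of copies then exceeds
\[
(1-2\eps_0)n_0\ge\frac{1-2\eps_0}{1+\eps_0}\,n\ge(1-3\eps_0)n\ge(1-\eps)n,
\]
which is impossible.

\paragraph{Recovering a solution.} Compute the weights $w$ by linear programming, and from them the rational vector $x_v=\clip(y_v-y_r)=\clip(z_v-z_r)$, $v\in S$. By Lemma~\ref{lem:network}, at least $\eps_0|S|$ coordinates of $G(x)-x$ are within $\gamma$ of the largest one. Lemma~\ref{lem:circuit} turns $x$ into a solution of the game in polynomial time. The theorem follows from Proposition~\ref{prop:game}.
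\end{proof}

\section{Conclusion}
An EF1 and fPO allocation of chores can be found in polynomial time with $n-2$ surplus, while $(1-\eps)n$ surplus is PPAD-hard. Relaxing EF1 by a factor $\alpha$ brings the surplus below $n/\alpha$. Three questions remain. Can an efficient algorithm save an unbounded number of copies for exact EF1? Can it achieve $\alpha$-EF1 and fPO without copies for some constant $\alpha$? Does the hardness persist when fPO is weakened to PO?

\end{document}
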